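\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\title[Sharp exponents for vanishing symbols]{Sharp exponents in Gagliardo-Nirenberg inequalities with vanishing symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A23, 42B15}
\keywords{Gagliardo-Nirenberg inequality, Helmholtz operator, Bochner-Riesz multiplier}

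\begin{abstract}
We give necessary and sufficient conditions for Gagliardo-Nirenberg inequalities whose symbols vanish on a curved hypersurface. This enlarges the range of exponents found by Mandel and proves a stronger form of his conjecture on the wave and Schr\"odinger operators. In dimensions $d\ge4$ we exhibit a further obstruction, caused by the Talbot effect.
\end{abstract}

\maketitle

\section{Introduction}

Mandel \cite[Theorem~1]{Man}, building on the case $r=2$ from \cite{FJMM}, obtained the inequality
\begin{equation}\label{eq:Man}
 \|u\|_q\les\|(|D|^s-1)u\|_r^{1-\kappa}\|u\|_r^\kappa\qquad(u\in\mathcal S(\R^d))
\end{equation}
for $d\ge2$, $s>0$ and $1\le r\le2\le q\le\infty$ under the conditions
\begin{equation}\label{eq:ManCond}
 \frac{2(1-\kappa)}{d+1}\le\frac1r-\frac1q\le\frac{(1-\kappa)s}{d},\qquad
 \min\Big\{\frac1r,\frac1{q'}\Big\}\ge\frac{d+1-2\kappa}{2d},
\end{equation}
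the last one being strict for $\kappa=0$. The same lower bounds govern the resolvent estimate $\|(\Delta+1+i\eps)^{-1}\|_{r\to q}\les\eps^{-\kappa}$. We refer to \cite{KRS,Gut} for $\kappa=0$, and to Kwon and Lee \cite{KL} for $\kappa>0$ and for results with $r>2$. For the resolvent, the condition on $q'$ is needed. For \eqref{eq:Man} it can fail: Goldberg \cite{Gol} proved estimates with $\kappa=0$ beyond \eqref{eq:ManCond}, including $q=2$, by using that the Fourier transform of $(\Delta+1)u$ vanishes on the sphere. See also \cite{Sto,GS}.

We determine the exact range of \eqref{eq:Man} for $r\le 2\le q$, and we do so for the more general inequality
\begin{equation}\label{eq:GN}
 \|u\|_q\les\|(|D|^s-1)u\|_{r_1}^{1-\kappa}\|u\|_{r_2}^\kappa\qquad(u\in\mathcal S(\R^d)).
\end{equation}
We leave aside the trivial case $\kappa=1$, write $\frac1{\ov r}:=\frac{1-\kappa}{r_1}+\frac\kappa{r_2}$, and assume
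\begin{equation}\label{eq:star}
 r_1\ge\frac{2(d+1)}{d+5}\qquad\text{or}\qquad\frac1q\le\frac{1-\kappa}2+\frac\kappa{r_2}.
\end{equation}
This is no restriction if $d\le3$ or if $r_2\le2\le q$.

\begin{thm}\label{thm:main}
Let $d\ge2$, $s>0$, $\kappa\in[0,1)$, and let $r_1,r_2\in[1,2]$, $q\in[1,\infty]$ satisfy \eqref{eq:star}. Then \eqref{eq:GN} holds if and only if
\begin{itemize}
\item[(i)] $\frac{2(1-\kappa)}{d+1}\le\frac1{\ov r}-\frac1q\le\frac{(1-\kappa)s}d$,
\item[(ii)] $\frac1{\ov r}\ge\frac{d+1-2\kappa}{2d}$, with strict inequality if $\kappa=0$,
\item[(iii)] $(\frac1{r_1},\frac1q)\notin\{(1,1-\frac sd),(\frac sd,0)\}$ if $\kappa=0$ or $q=r_2$.
\end{itemize}
\end{thm}

Thus the condition on $q'$ disappears from \eqref{eq:ManCond}, and the others cannot be relaxed. For example, in the plane
\[
 \|u\|_2\les\|(\Delta+1)u\|_1^{3/4}\|u\|_1^{1/4},\qquad
 \|u\|_8\les\|(\Delta+1)u\|_2^{3/4}\|u\|_1^{1/4},
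\]
and $\kappa=\frac14$ is the smallest possible value in both. The estimates of \cite{Man} need $\kappa\ge\frac12$ and $\kappa\ge\frac13$, respectively.

Exponents above $2$ are tied to the Bochner-Riesz conjecture. With $p_0:=\frac{2d}{d-1}$, its dyadic form reads
\begin{equation}\tag{BR}
 \|\sigma(R(|D|^2-1))\|_{p_0\to p_0}\les_{\sigma,\eps}R^\eps\qquad(\sigma\in C_0^\infty(\R),\ \eps>0,\ R\ge1).
\end{equation}
In spite of the loss $R^\eps$, it gives all the boundary cases.

\begin{thm}\label{thm:BR}
If \textup{(BR)} holds in $\R^d$, then Theorem~\ref{thm:main} extends to all $r_1,r_2\in[1,p_0)$ and to all $r_1=r_2\in[1,\infty]$.
\end{thm}

For $d=2$, (BR) is the Carleson-Sj\"olin theorem \cite{CS}, so \eqref{eq:Man} is characterized in the plane for all $r,q\in[1,\infty]$. In 2026 OpenAI announced a proof of (BR) for $d=3$ \cite{OAI}, and a proof of the local smoothing conjecture in all dimensions, see \cite{Wang1,Wang2}. The latter implies (BR) by \cite{Sog}. We have not checked these proofs and keep (BR) as a hypothesis, which only Theorem~\ref{thm:BR} uses. Granting it, \eqref{eq:Man} is characterized for all exponents if $d=3$, and for all $r$ and all $q\ge2$ in every dimension.

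One might expect \eqref{eq:star} to be a technical assumption. In fact it cannot be dropped in any dimension in which it is a restriction.

\begin{thm}\label{thm:Talbot}
Let $d\ge4$, $s>0$, $\kappa\in[0,1)$, $r_1=1$, $r_2\in[1,2]$ and $\frac1{\ov r}-\frac1q=\frac{2(1-\kappa)}{d+1}$. Then \eqref{eq:GN} fails.
\end{thm}

For $s\ge2$ these exponents satisfy (i)--(iii). In particular, the inequality $\|u\|_{(d+1)/(d-1)}\les\|(\Delta+1)u\|_1$ is true for $d=2,3$ and false for $d\ge4$.

Our method also applies to
\begin{equation}\label{eq:GNgen}
 \|u\|_q\les\|P_1(D)u\|_{r_1}^{1-\kappa}\|P_2(D)u\|_{r_2}^\kappa\qquad(u\in\mathcal S(\R^d))
\end{equation}
under the following variants of the assumptions in \cite{Man}, where $i=1,2$.
\begin{itemize}
\item[(A1)] $S=\{F=0\}$ is a compact hypersurface, $F$ is real and smooth with $\nabla F\ne0$ on $S$, and at least $k\in\{0,\dots,d-1\}$ principal curvatures are nonzero at each point. Near $S$ one has $P_i=a_{i+}F_+^{\alpha_i}+a_{i-}F_-^{\alpha_i}$ with $\alpha_i>-1$ and smooth nowhere vanishing $a_{i\pm}$. If $\alpha_i\in\N$, then $a_{i-}=(-1)^{\alpha_i}a_{i+}$.
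\item[(A2)] $P_i$ is continuous and nonzero off $S$ and grows at most polynomially. Moreover, $\F^{-1}(\phi/P_i)\in L^1$ for $\phi\in C_0^\infty(\R^d\setminus S)$, and there is $s_i\in\R$ with $|\partial^\gamma(1/P_i)(\xi)|\les|\xi|^{-s_i-|\gamma|}$ for large $|\xi|$ and $|\gamma|\le\lfloor d/2\rfloor+1$.
\end{itemize}
Here $\N=\{1,2,\dots\}$ and $\lambda_\pm^\nu:=|\lambda|^\nu\mathbf 1_{\pm\lambda>0}$. Theorem~\ref{thm:general} treats \eqref{eq:GNgen} without three restrictions of \cite[Theorem~4]{Man}: the equality $r_1=r_2$, the bound $0\le(1-\kappa)\alpha_1+\kappa\alpha_2\le1$, and the condition on $q'$. Theorem~\ref{thm:wave} proves the conjecture on the wave and Schr\"odinger operators from \cite[Section~7]{Man}, again without the condition on $q'$.

\begin{rem}~
\begin{itemize}
\item[(a)] For $r_1<\frac{2d}{d+1}$, the estimate near the sphere follows by H\"older's inequality from the case $\kappa=0$, which is essentially contained in \cite{KRS,Gut,Gol}. We include a short proof of that case. For $r_1\ge\frac{2d}{d+1}$ there is no such Sobolev inequality.
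\item[(b)] Condition (iii) reflects the usual failure of Sobolev's embedding at its endpoints. These two pairs should also be excluded from \cite[Theorem~1]{Man}.
\item[(c)] Apart from Theorem~\ref{thm:Talbot}, we do not settle the exponents that violate \eqref{eq:star}. Nor do we treat $r_1\ne r_2$ with $\max\{r_1,r_2\}\ge p_0$.
\end{itemize}
\end{rem}

As in \cite{Man}, we decompose dyadically at infinity and near $S$. Near $S$ we use a partition of unity whose pieces have vanishing moments after division by $P_1$ as well as by $P_2$. The gain from such cancellation is known for a single multiplier \cite{CKLS,MS}, and the difficulty of exploiting it in \eqref{eq:GNgen} is pointed out in \cite[Section~4]{Man}. It gives a maximal estimate. Applied to the quadratic form, in the spirit of \cite{Gol}, it also gives a weighted $L^2$-estimate. We combine the two by a pointwise argument of Hedberg's type \cite{Hed}. For Theorem~\ref{thm:BR} we use Tao's $\eps$-removal \cite{Tao99} and the bilinear method of \cite{TVV,Lee,CKLS,KL}. Chung \cite{Chung} recently used this combination for the extension operator, and He and Sikora \cite{HS} derived sharp diagonal resolvent bounds from (BR).

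\section{Preliminaries}

We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\check f=\F^{-1}f$. Bernstein's inequality says that $\|f\|_q\les R^{d(1/p-1/q)}\|f\|_p$ if $p\le q$ and $\hat f$ is supported in a ball of radius $R$.

Fix $\tau\in C_0^\infty(\R^d)$ that equals $1$ near $S$ and is supported sufficiently close to $S$. For $u\in\mathcal S(\R^d)$ put
\[
 u_1:=\tau(D)u,\quad u_2:=u-u_1,\quad N_i:=\|P_i(D)u\|_{r_i},\quad N(\theta):=N_1^{1-\theta}N_2^\theta .
\]
We may assume that those $N_i$ which occur in \eqref{eq:GNgen} are positive and finite. For $p\in[1,\infty]$ let
\[
 \beta(p):=\frac{k+2}2\Big(\frac1p-\frac12\Big),\qquad\frac1{p^*}:=\frac k{k+2}\,\frac1{p'},\qquad
 \rho(p):=\frac{k+1}p-\frac k2 .
\]
All three are affine in $1/p$, and $\rho(p)=\beta(p)-\beta(p^*)$. For $\theta\in[0,1]$ set $\frac1{r(\theta)}:=\frac{1-\theta}{r_1}+\frac\theta{r_2}$ and $\alpha(\theta):=(1-\theta)\alpha_1+\theta\alpha_2$, so that $\ov r=r(\kappa)$. Our conditions involve the affine functions
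\begin{align*}
 \cK(\theta)&:=\beta(r(\theta))-\beta(q)-\alpha(\theta),\\
 \cR(\theta)&:=\rho(r(\theta))-\alpha(\theta),\\
 \cH(\theta)&:=(1-\theta)s_1+\theta s_2-d\Big(\frac1{r(\theta)}-\frac1q\Big).
\end{align*}
We call an affine function on $[0,1]$ \emph{admissible} if it is positive at $\kappa$, or if $0<\kappa<1$ and it changes sign at $\kappa$.

\begin{lem}\label{lem:sum}
Let $ab<0$, $(1-\theta)a+\theta b=0$ and $A,B\ge0$. Then
\[
 \sum_{j\in\Z}\min\{2^{aj}A,2^{bj}B\}\les_{a,b} A^{1-\theta}B^\theta .
\]
\end{lem}
\begin{proof}
Split the sum where the two terms are equal and sum two geometric series.
\end{proof}

We call $\sigma\in C_0^\infty(\R\setminus\{0\})$ \emph{cancelling} if $\int\sigma(\lambda)\lambda^m\,d\lambda=0$ for $m=0,\dots,d$. Then $\check\sigma$ is a Schwartz function with $|\check\sigma(t)|\les|t|^{d+1}$.

\begin{lem}\label{lem:eta}
For every finite set $\Gamma\subset\R$ there is an even real $\eta\in C_0^\infty(\R\setminus\{0\})$ with $\sum_{j\in\Z}\eta(2^j\lambda)=1$ for $\lambda\ne0$ such that
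\begin{itemize}
\item $\eta(\lambda)\lambda_\pm^{-\nu}$ are cancelling for $\nu\in\Gamma\setminus\N$,
\item $\eta(\lambda)\lambda^{-\nu}$ is cancelling for $\nu\in\Gamma\cap\N$.
\end{itemize}
\end{lem}
\begin{proof}
Start from any even dyadic partition of unity. For $e\ne0$, replacing $\eta(\lambda)$ by $(\eta(\lambda)-2^e\eta(2\lambda))/(1-2^e)$ preserves the partition property and multiplies $\int_0^\infty\eta(\lambda)\lambda^{z-1}\,d\lambda$ by $(1-2^{e-z})/(1-2^e)$. Do this successively for all nonzero numbers $e=m+1-\nu$ with $\nu\in\Gamma$, $0\le m\le d$. Afterwards $\int_0^\infty\eta(\lambda)\lambda^{m-\nu}\,d\lambda=0$ unless $\nu=m+1$. In that case $\nu\in\N$, and $\int_\R\eta(\lambda)\lambda^{-1}\,d\lambda=0$ because $\eta$ is even.
\end{proof}

\section{Large frequency analysis}

This part is standard, compare \cite[Section~3]{Man}. We need only the following.

\begin{prop}\label{prop:large}
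Assume \textup{(A2)}, and let $q,r_1,r_2\in[1,\infty]$ satisfy $\ov r<q$ or $\max\{r_1,r_2\}\le q$. Then $\|u_2\|_q\les N(\kappa)$ if $\cH$ is admissible, and also if $\kappa=0$, $\cH(0)=0$ and $1<r_1\le q<\infty$.
\end{prop}
\begin{proof}
Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood-Paley decomposition. By (A2), the kernel of $\Delta_j(1-\tau(D))P_i(D)^{-1}$ has $L^1$-norm $O(2^{-js_i})$, so $\|\Delta_ju_2\|_{r_i}\les2^{-js_i}N_i$. For $\theta\in[0,1]$ close to $\kappa$ we have $r(\theta)\le q$. The inequalities of H\"older and Bernstein then give
\[
 \|\Delta_ju_2\|_q\les2^{-j\cH(\theta)}N(\theta).
\]
If $\cH(\kappa)>0$, sum with $\theta=\kappa$. If $\cH$ changes sign at $\kappa$, use $\theta=\kappa\pm\eps$ and Lemma~\ref{lem:sum}. In the last case, (A2) and Mikhlin's theorem give $\|\bra D^{s_1}u_2\|_{r_1}\les N_1$, and Sobolev's embedding applies.
\end{proof}

\section{Critical frequency analysis}

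Write $\tau$ as a finite sum of smooth functions with small supports, and let $\tau_0$ be one of them. After an orthogonal change of coordinates, $F$ is a positive smooth multiple of
\[
 h(\xi):=\xi_d-\psi(\xi')
\]
near $\supp\tau_0$. So we may assume $F=h$ in (A1). Choose $0\le\chi\in C_0^\infty(\R^{d-1})$ such that $\chi(\xi')=1$ on $\supp\tau_0$ and $D^2\psi$ has rank at least $k$ on $\supp\chi$. Let
\[
 U(t):=\chi(D')e^{it\psi(D')},\qquad\Phi_t:=\F^{-1}(\chi e^{it\psi}).
\]
Stationary phase \cite[p.~361]{Stein} gives $\|\Phi_t\|_\infty\les\bra t^{-k/2}$. Interpolating with Plancherel's theorem, we get
\begin{equation}\label{eq:disp}
 \|U(t)\|_{p\to p'}\les|t|^{-k(\frac1p-\frac12)}\qquad(1\le p\le2).
\end{equation}
For $\sigma\in C_0^\infty(\R\setminus\{0\})$ let $T_j^\sigma$ be the operator with symbol $\sigma(2^jh(\xi))\chi(\xi')$. Then
\begin{equation}\label{eq:rep}
 T_j^\sigma f(\cdot,x_d)=\int_\R2^{-j}\check\sigma(2^{-j}t)\,U(t)f(\cdot,x_d-t)\,dt .
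\end{equation}

\begin{lem}\label{lem:T}
Let $\sigma$ be cancelling and $1\le p\le2$. Then, uniformly in finite sets $J\subset\Z$,
\begin{align}
 \Big\|\sum_{j\in J}2^{2\beta(p)j}T_j^\sigma f\Big\|_{p'}&\les\|f\|_p,\label{eq:dual}\\
 \Big\|\sup_{j\in\Z}2^{\rho(p)j}|T_j^\sigma f|\Big\|_{p^*}&\les\|f\|_p.\label{eq:max}
\end{align}
\end{lem}
\begin{proof}
For $p=2$, \eqref{eq:dual} follows from Plancherel's theorem. Let $p<2$. Since $2\beta(p)-1\le\frac k2<d+1$ and $\sigma$ is cancelling,
\[
 \sum_{j\in\Z}2^{(2\beta(p)-1)j}|\check\sigma(2^{-j}t)|\,\|U(t)\|_{p\to p'}\les|t|^{2\beta(p)-1-k(\frac1p-\frac12)}=|t|^{-2/p'}.
\]
Convolution with $|t|^{-2/p'}$ maps $L^p(\R)$ to $L^{p'}(\R)$. This is trivial for $p=1$ and is the Hardy-Littlewood-Sobolev inequality otherwise. Hence \eqref{eq:rep} gives \eqref{eq:dual}.

For \eqref{eq:max} it suffices to bound $f\mapsto(2^{\rho(p)j}T_j^\sigma f)_{j\in J}$ from $L^p(\R^d)$ to $L^{p^*}(\R^d\times J)$, uniformly in $J$. For $p=1$ we have $p^*=\infty$ and $\rho(1)=2\beta(1)$, so this follows from \eqref{eq:dual}.

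For $p=2$, the operator $T_j^\sigma(T_j^\sigma)^*$ has the form \eqref{eq:rep} with $|\sigma|^2,\chi^2$ in place of $\sigma,\chi$. As $k(\frac12-\frac1{2^*})=\frac2{2^*}$, the same convolution inequality bounds it by $C2^{-j}$ from $L^{(2^*)'}$ to $L^{2^*}$. This is the Stein-Tomas argument, and it yields
\[
 2^{j/2}\|T_j^\sigma f\|_{2^*}\les\|\hat f\|_{L^2(\{2^jh\in\supp\sigma\})}.
\]
The right hand sides have $\ell^2$-norm $O(\|f\|_2)$, and $\rho(2)=\frac12$. Stein's interpolation theorem for the family $(2^{zj}T_j^\sigma)_{j\in J}$ covers $1<p<2$.
\end{proof}

The next result uses only the form of the symbols near $\supp\tau_0$.

\begin{prop}\label{prop:crit}
Let $r_1,r_2\in[1,2]$, $q\in[2,\infty]$, and let $\cR$ be admissible. Suppose that $\cK$ is admissible, or that $\kappa=0$, $\alpha_1=1$, $\cK(0)=0$. Then $v:=\tau_0(D)u$ satisfies $\|v\|_q\les N(\kappa)$. Under \textup{(A1)} we therefore have $\|u_1\|_q\les N(\kappa)$.
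\end{prop}
\begin{proof}
Define $f_{i\pm}:=(\tau_0/a_{i\pm})(D)P_i(D)u$. Then $\|f_{i\pm}\|_{r_i}\les N_i$ and
\[
 \hat v=h_+^{-\alpha_i}\hat f_{i+}+h_-^{-\alpha_i}\hat f_{i-},\qquad\hat v=h^{-\alpha_i}\hat f_{i+}\ \text{ if }\alpha_i\in\N .
\]
Since $h$ is bounded on $\supp\tau_0$, all dyadic pieces below vanish for $j$ less than some $j_0$ independent of $u$.

\medskip
\textbf{Step 1: A maximal estimate.} Take $\eta$ from Lemma~\ref{lem:eta} with $\Gamma=\{\alpha_1,\alpha_2\}$ and put $v_j:=\eta(2^jh(D))v$. Then $v=\sum_jv_j$ uniformly, because $\hat v\in L^1$. For each $i$, the function $2^{-j\alpha_i}v_j$ is a sum of at most two terms $T_j^\sigma f_{i\pm}$ with cancelling $\sigma$. By \eqref{eq:max},
\[
 G_i:=\sup_j2^{j(\rho(r_i)-\alpha_i)}|v_j|\quad\text{satisfies}\quad\|G_i\|_{r_i^*}\les N_i .
\]
For $G:=G_1^{1-\kappa}G_2^\kappa$ we obtain
\begin{equation}\label{eq:G}
 |v_j|\le2^{-j\cR(\kappa)}G,\qquad\|G\|_{\ov r^*}\les N(\kappa).
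\end{equation}
Moreover $|v|\les G$. This follows from \eqref{eq:G} if $\cR(\kappa)>0$. If $\cR$ changes sign at $\kappa$, it follows from Lemma~\ref{lem:sum} and $|v_j|\le\min\{2^{-j\cR(0)}G_1,2^{-j\cR(1)}G_2\}$. By Bernstein's inequality the claim holds for $q\ge\ov r^*$. From now on let $2\le q<\ov r^*$.

\medskip
\textbf{Step 2: A weighted $L^2$-estimate.} Let $\gamma:=-\beta(q)\ge0$ and $W(a):=\||h|^a\hat v\|_2$, which is finite for $a>-\frac12$. Assuming that $\cK$ is admissible, we show
\begin{equation}\label{eq:W}
 W(\gamma)\les N(\kappa).
\end{equation}
Call $a>-\frac12$ regular if $\nu_i:=2\alpha_i-2a\notin\N$ for $i=1,2$. This excludes finitely many values. For regular $a$ take $\tilde\eta$ from Lemma~\ref{lem:eta} with $\Gamma=\{\nu_1,\nu_2\}$, and set $\sigma_{i\pm}(\lambda):=\tilde\eta(\lambda)\lambda_\pm^{-\nu_i}$. Then $W(a)^2=\sum_jI_j$, where
\[
 I_j:=\int\tilde\eta(2^jh)|h|^{2a}|\hat v|^2\,d\xi=(2\pi)^d\,2^{j\nu_i}\sum_\pm\bra{T_j^{\sigma_{i\pm}}f_{i\pm},f_{i\pm}}\qquad(i=1,2).
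\]
Put $a(\theta):=\alpha(\theta)-\beta(r(\theta))=\gamma-\cK(\theta)$. Applying \eqref{eq:dual} for $i=1,2$ and taking geometric means gives
\[
 |I_j|\les2^{2j(a(\theta)-a)}N(\theta)^2\qquad(0\le\theta\le1).
\]
If $\cK(\kappa)>0$, choose a regular $a\in(a(\kappa),\gamma)$. Summing over $j\ge j_0$, we get $W(\gamma)\les W(a)\les N(\kappa)$.

If $\cK$ changes sign at $\kappa$, then $a(0)\ne a(1)$, and the numbers $a(\kappa\pm\eps)$ are regular for small $\eps>0$. The bounds for $\theta=0,1$ and Lemma~\ref{lem:sum} give $W(a(\kappa\pm\eps))\les N(\kappa\pm\eps)$. Now \eqref{eq:W} follows from the Cauchy-Schwarz inequality $W(\gamma)^2\le W(a(\kappa-\eps))\,W(a(\kappa+\eps))$.

\medskip
\textbf{Step 3: The case $\kappa=0$, $\alpha_1=1$, $\cK(0)=0$.} Here $b:=\beta(r_1)=1-\gamma\in[0,1]$. If $b=\frac12$, then $q=r_1'$ and $v=\sum_j2^jT_j^\sigma f_{1+}$ with the cancelling function $\sigma(\lambda)=\eta(\lambda)/\lambda$. So \eqref{eq:dual} and Fatou's lemma prove the proposition in this case.

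If $b\ne\frac12$, then $2b\notin\N$ or $2b=2$. Hence Lemma~\ref{lem:eta} provides $\tilde\eta$ for which $\sigma(\lambda):=\tilde\eta(\lambda)|\lambda|^{-2b}$ is cancelling. By \eqref{eq:dual},
\[
 W(\gamma)^2=(2\pi)^d\sum_j2^{2bj}\bra{T_j^\sigma f_{1+},f_{1+}}\les N_1^2,
\]
so \eqref{eq:W} holds again.

\medskip
\textbf{Step 4: Conclusion.} For $q=2$, \eqref{eq:W} is the claim. Otherwise $\frac1q=\frac{1-\vartheta}2+\frac\vartheta{\ov r^*}$ with $0<\vartheta<1$. The numbers $\gamma$ and $\tilde\gamma:=\beta(q)-\beta(\ov r^*)$ are positive and satisfy
\[
 (1-\vartheta)\gamma=\vartheta\tilde\gamma,\qquad \cR(\kappa)=\cK(\kappa)+\tilde\gamma\ge\tilde\gamma .
\]
For $G_0:=\sup_j2^{-j\gamma}|v_j|$, Plancherel's theorem gives $\|G_0\|_2^2\le\sum_j2^{-2j\gamma}\|v_j\|_2^2\les W(\gamma)^2$. By \eqref{eq:G} and Lemma~\ref{lem:sum},
\[
 |v|\les\sum_{j\ge j_0}\min\{2^{j\gamma}G_0,2^{-j\tilde\gamma}G\}\les G_0^{1-\vartheta}G^\vartheta .
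\]
H\"older's inequality, \eqref{eq:G} and \eqref{eq:W} complete the proof.
\end{proof}

In the rest of this section $S$ is the unit sphere and $k=d-1$. Then $p_0^*=p_0$ and $\rho(p_0)=0$, and $p<p_0<p^*$ for $p<p_0$. A cap of radius $\delta$ is rescaled by
\begin{equation}\label{eq:scale}
 \xi=(\delta\zeta',1+\delta^2\zeta_d),\qquad|\xi|^2-1=\delta^2F_\delta(\zeta),
\end{equation}
where $F_\delta(\zeta):=|\zeta'|^2+2\zeta_d+\delta^2\zeta_d^2$. If $\hat w(\xi)=\hat v(\zeta)$, then $\|w\|_p=\delta^{(d+1)/p'}\|v\|_p$. We first remove the loss in (BR), uniformly over these caps.

\begin{lem}\label{lem:removal}
Assume \textup{(BR)}. Let $\sigma\in C_0^\infty(\R)$, $\omega\in C_0^\infty(\R^d)$, and let $\delta_0>0$ be small depending on $\omega$. For $p>p_0$, the operator $T$ with symbol $m:=\sigma(MF_\delta)\,\omega$ satisfies $\|Tf\|_p\les\|f\|_{p_0}$, uniformly in $M\ge1$ and $0<\delta\le\delta_0$.
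\end{lem}
\begin{proof}
Let $B$ be a ball containing the $1$-neighbourhood of $\supp\omega$, and take $\delta_0$ so small that $\partial_dF_\delta\ge1$ on $B$. The level sets of $F_\delta$ in $B$ are then uniformly smooth graphs with principal curvatures comparable to $1$.

\medskip
\textbf{Step 1: Estimates with a loss.} We claim that for all $\eps>0$ and $\ell\ge1$
\begin{align}
 \|T\|_{p_0\to p_0}&\les M^\eps,\label{eq:lossA}\\
 \|v\|_{p_0}&\les\ell^{\eps-1/p_0'}\|\hat v\|_{p_0}\quad\text{if }\supp\hat v\subset B\cap\{|F_\delta|\le C\ell^{-1}\}.\label{eq:lossB}
\end{align}
As in \cite{Chung}, very small caps are compared with a cap of auxiliary size. By (BR) and affine invariance, $\|T\|_{p_0\to p_0}\les(M\delta^{-2})^\eps$. This proves \eqref{eq:lossA} for $\delta\ge\delta_1:=\delta_0M^{-d}$. For $\delta<\delta_1$, the symbols belonging to $\delta$ and $\delta_1$ differ by $O(M^{d+1}\delta_1^2)=O(1)$ in $C^d$. So their kernels differ by $O(1)$ in $L^1$, and \eqref{eq:lossA} follows.

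Tao \cite{Tao99} proved that (BR) implies the boundedness of the extension operator from $L^b(S)$ to $L^b(\R^d)$ for all $b>p_0$. Let $\hat w$ be supported where $||\xi|^2-1|\le\mu\les1$. Polar coordinates give $\|w\|_b\les\mu^{1/b'}\|\hat w\|_b$, and interpolation with Plancherel's theorem gives $\|w\|_{p_0}\les\mu^{1/p_0'-\eps}\|\hat w\|_{p_0}$. Apply \eqref{eq:scale} with $\mu=C\delta^2/\ell$. Since $\frac{d+1}{p_0}=\frac{d-1}{p_0'}$, we obtain \eqref{eq:lossB} with an extra factor $\delta^{-2\eps}$. This suffices for $\delta\ge\delta_0\ell^{-1/2}$. A smaller $\delta$ can be replaced by $\delta_0\ell^{-1/2}$, as this changes $F_\delta$ by $O(\ell^{-1})$ on $B$.

\medskip
\textbf{Step 2: Sparse balls.} Let $1\le\ell\le M^{1/2}$, and let $x_1,\dots,x_L$ be $(L\ell)^{2d}$-separated. Fix $\phi\in\mathcal S(\R^d)$ such that $|\phi|\ge1$ on the unit ball and $\hat\phi$ is supported in it. Put $\phi_i:=\phi((\cdot-x_i)/\ell)$. We claim that
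\begin{equation}\label{eq:sparse}
 \Big(\sum_i\|\phi_iTf\|_{p_0}^{p_0}\Big)^{1/p_0}\les\ell^\eps\|f\|_{p_0}.
\end{equation}
A ball of radius $1/\ell$ meets $\supp m$ in measure $O(\ell^{1-d}M^{-1})$. So Schur's test in frequency space gives $\|\phi_iT\|_{2\to2}^2\les\ell/M$. By stationary phase on the level sets of $F_\delta$, the kernel of $TT^*$ is $O(M^{-1}\bra x^{-1/2})$. For $i\ne l$, the Hilbert-Schmidt norm of $\phi_iTT^*\ov{\phi_l}$ is therefore
\[
 \les M^{-1}\ell^{d+1}|x_i-x_l|^{-1/2}\le\ell/(ML).
\]
Schur's test for the operator matrix $(\phi_iTT^*\ov{\phi_l})_{i,l}$ now yields
\[
 \Big(\sum_i\|\widehat{\phi_iTf}\|_2^2\Big)^{1/2}\les(\ell/M)^{1/2}\|f\|_2 .
\]
Next, for fixed $\xi$, the function $\hat\phi(\ell(\xi-\cdot))\,m$ is a sum of $O((M^{1/2}/\ell)^{d-1})$ bump functions adapted to boxes of size $M^{-1/2}\times\dots\times M^{-1/2}\times M^{-1}$. Each of these has inverse Fourier transform of $L^1$-norm $O(1)$. Hence
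\[
 \sup_i\|\widehat{\phi_iTf}\|_\infty\les\ell^d(M^{1/2}/\ell)^{d-1}\|f\|_\infty=\ell M^{\frac{d-1}2}\|f\|_\infty .
\]
When we interpolate at $p_0$, the powers of $M$ cancel and the constant is $O(\ell^{1/p_0'})$. Applying \eqref{eq:lossB} to each $\phi_iTf$ proves \eqref{eq:sparse}.

\medskip
\textbf{Step 3: Covering.} Let $y\in[0,1]^d$, and let $X\subset y+\Z^d$ have $n\ge2$ elements. We show that
\begin{equation}\label{eq:X}
 \Big(\sum_{x\in X}|Tf(x)|^{p_0}\Big)^{1/p_0}\les n^{2\eps}\|f\|_{p_0}.
\end{equation}
We use that $\sum_{x\in y+\Z^d}|g(x)|^{p_0}\les\|g\|_{p_0}^{p_0}$ whenever $\supp\hat g\subset B$. By \cite[Lemma~3.3]{Tao99}, there is $A=A(\eps,d)$ such that $X$ is covered by $O(n^\eps)$ families of balls $B(x_1,\ell),\dots,B(x_L,\ell)$ with $1\le\ell\le n^A$ and $(L\ell)^{2d}$-separated centres. If $M\ge n^{2A}$, apply \eqref{eq:sparse} with $\eps/A$ to each family. If $M<n^{2A}$, apply \eqref{eq:lossA} with $\eps/A$. In both cases \eqref{eq:X} follows.

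Thus the $n$-th largest value of $|Tf|$ on $y+\Z^d$ is $O(n^{2\eps-1/p_0}\|f\|_{p_0})$. For small $\eps$ this gives $\sum_{x\in y+\Z^d}|Tf(x)|^p\les\|f\|_{p_0}^p$. Now integrate over $y$.
\end{proof}

\begin{prop}\label{prop:sphere}
Let $\sigma$ be cancelling, $j_0\in\Z$, and $B_j^\sigma:=\sigma(2^j(|D|^2-1))$. For $j\ge j_0$ and $1\le p\le2$,
\[
 \|B_j^\sigma\|_{p\to p'}\les2^{-2\beta(p)j},\qquad\|B_j^\sigma\|_{p\to p^*}\les2^{-\rho(p)j}.
\]
Under \textup{(BR)}, the second estimate holds for $1\le p<p_0$.
\end{prop}
\begin{proof}
By Young's inequality we may assume that $R:=2^j$ is large. In polar coordinates, the kernel of $B_j^\sigma$ is $\int\sigma(R\mu)E(\mu,x)\,d\mu$, where $|\partial_\mu^mE(\mu,x)|\les\bra x^{m-\frac{d-1}2}$ for $|\mu|\le\frac12$. By Taylor's formula and the cancellation, the kernel is bounded by a multiple of
\[
 R^{-1}\min\{1,\bra x/R\}^{d+1}\bra x^{-\frac{d-1}2}\le R^{-\frac{d+1}2}.
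\]
This is the case $p=1$ of both estimates. For $p=2$ they follow from the theorems of Plancherel and Stein-Tomas, and interpolation gives $1<p<2$.

Now assume (BR) and $2<p<p_0$. It suffices to prove the weak type $(p,p^*)$ bound for all such $p$. Indeed, $p<p^*$ and $\rho(p),1/p^*$ are affine in $1/p$, so Marcinkiewicz' theorem then gives the strong bound. By a partition of unity and rotations, we may assume $\supp\hat f\subset Q_0\times[\frac12,2]$ for a small cube $Q_0\subset\R^{d-1}$ centred at $0$.

Consider the proper dyadic subcubes $Q\subset Q_0$ of side length $\delta\ge R^{-1/2}$. Let $f_Q$ be the Fourier projection of $f$ to $Q\times[\frac12,2]$, and let $w_Q:=B_j^\sigma f_Q$. Write $Q\sim Q'$ if these cubes have the same side length $\delta$, the closures of their parents meet, and their own closures do not. For the smallest $\delta$, omit the last requirement. Then
\[
 (B_j^\sigma f)^2=\sum_\delta\Sigma_\delta,\qquad\Sigma_\delta:=\sum_{Q\sim Q'\text{ of side }\delta}w_Qw_{Q'}.
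\]

Fix $Q\sim Q'$. After a rotation and the substitution \eqref{eq:scale}, $w_Q$ and $w_{Q'}$ become $T\Pi g$ and $T\Pi'g'$. Here $g,g'$ are the rescaled $f_Q,f_{Q'}$, the operator $T$ is as in Lemma~\ref{lem:removal} with $M=R\delta^2$ and $\omega=1$ on a large fixed ball, and $\Pi,\Pi'$ are Fourier projections to parallelepipeds. These projections are uniformly bounded on $L^{p_0}$. So for $c>p_0$
\[
 \|T\Pi g\cdot T\Pi'g'\|_{c/2}\les\|g\|_{p_0}\|g'\|_{p_0}.
\]
Tao's bilinear theorem \cite[Theorem~1.1 and Section~9]{Tao03} bounds the product of the extension operators of two separated compact pieces of the paraboloid from $L^2\times L^2$ to $L^{b/2}$ for $b>\frac{2(d+2)}d$, uniformly under small smooth perturbations of the surface. We apply it to $\{F_\delta=0\}$ and integrate over its vertical translates by $O(1/M)$. This gives
\[
 \|T\Pi g\cdot T\Pi'g'\|_{b/2}\les M^{-1}\|g\|_2\|g'\|_2 .
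\]
For the smallest $\delta$ there is no separation, but then $M\le4$ and Bernstein's inequality gives the same bound.

We may take $b<2^*$, and then $c$ close to $p_0=p_0^*$. Bilinear interpolation yields the bound $CM^{-2\rho(p)}$ from $L^p\times L^p$ to $L^{q/2}$ for some $q<p^*$. By Bernstein's inequality it holds for all $q$ near $p^*$. Undoing the scaling and using $2\rho(p)=(d+1)(\frac1p-\frac1{p^*})$, we find
\[
 \|w_Qw_{Q'}\|_{q/2}\les R^{-2\rho(p)}\delta^{2(d+1)(\frac1{p^*}-\frac1q)}\|f_Q\|_p\|f_{Q'}\|_p .
\]

For fixed $\delta$, the products $w_Qw_{Q'}$ have Fourier supports in $(Q+Q')\times\R$, and the doubles of the cubes $Q+Q'$ have bounded overlap. Interpolation between $L^1$, $L^2$ and $L^\infty$ as in \cite[Lemma~6.1]{TVV} gives
\[
 \|\Sigma_\delta\|_{q/2}^\mu\les\sum_{Q\sim Q'}\|w_Qw_{Q'}\|_{q/2}^\mu,\qquad\mu:=\min\{q/2,(q/2)'\}.
\]
Also $\sum_Q\|f_Q\|_p^p\les\|f\|_p^p$. For smooth cutoffs this follows by interpolation between $L^2$ and $L^\infty$, and the sharp cutoffs are uniformly bounded on $L^p$. Since $p<p^*$ and $\frac1p+\frac1{p^*}>\frac2{p_0}\ge\frac12$, we have $2\mu\ge p$ for $q$ near $p^*$. Therefore
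\[
 \|\Sigma_\delta\|_{q/2}\les R^{-2\rho(p)}\delta^{2(d+1)(\frac1{p^*}-\frac1q)}\|f\|_p^2 .
\]
We finish with Bourgain's summation argument \cite{Bou}. Let $\frac2{q_\pm}=\frac2{p^*}\pm\eps$. For any $t>0$, sum over $\delta\ge t$ in $L^{q_+/2}$ and over $\delta<t$ in $L^{q_-/2}$. The two norms are $O(t^{\mp(d+1)\eps}R^{-2\rho(p)}\|f\|_p^2)$. So $(B_j^\sigma f)^2$ has norm $O(R^{-2\rho(p)}\|f\|_p^2)$ in $(L^{q_+/2},L^{q_-/2})_{1/2,\infty}=L^{p^*/2,\infty}$, as required.
\end{proof}

\section{Gagliardo-Nirenberg inequalities, proofs of Theorems~\ref{thm:main} and~\ref{thm:BR}}

We start with the necessary conditions. They come from the Knapp example and the focusing example of restriction theory, and we use the local notation of the previous section.

\begin{prop}\label{prop:nec}
Let $q,r_1,r_2\in[1,\infty]$, and suppose that \eqref{eq:GNgen} holds whenever $\hat u$ is supported near a given point $\xi^0\in S$.
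\begin{itemize}
\item[(a)] If $k=d-1$, then $\cK(\kappa)\ge0$.
\item[(b)] Suppose that $\|\Phi_t\|_1\les\bra t^{k/2}$ for all $\chi$ with small support, as is the case for $k=d-1$. Then
\[
 \alpha(\kappa)\le(1-\kappa)\rho(r_1)_++\kappa\rho(r_2)_+ .
\]
This inequality is strict if $\kappa=0$, $\alpha_1=1$ and $r_1>1$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $0\le\sigma\in C_0^\infty((1,2))$ with $\sigma\ne0$.

(a) Let $\hat u=\sigma(Rh)\chi_0(\zeta')$ with $0\ne\chi_0\in C_0^\infty(\R^{d-1})$, where $\zeta':=R^{1/2}(\xi-\xi^0)'$ and $\zeta_d:=R\,\nabla h(\xi^0)\cdot(\xi-\xi^0)$. As functions of $\zeta$, both $\hat u$ and $R^{\alpha_i}P_i\hat u$ converge in $C_0^\infty$ to nonzero limits as $R\to\infty$. Hence $\|u\|_q\sim R^{-\frac{d+1}{2q'}}$ and $N_i\sim R^{-\alpha_i-\frac{d+1}{2r_i'}}$, which gives (a).

(b) The bound $\|\Phi_t\|_1\les\bra t^{(d-1)/2}$ always holds, by the Cauchy-Schwarz inequality on $|x'|\les\bra t$ and non-stationary phase elsewhere. Our hypothesis and the dispersive bound give $\|\Phi_t\|_p\les\bra t^{\rho(p)-1/p}$ for all $p$.

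Let $u(x)=g(x_d)\Phi_{x_d}(x')$, so that $\hat u=\hat g(h)\chi(\xi')$. If $\hat g$ is supported in a short interval $(0,\eps)$, then
\[
 \|u\|_q\gtrsim|u(0)|\gtrsim|g(0)|,\qquad N_i\les\big\|\bra t^{\rho(r_i)-1/r_i}|D|^{\alpha_i}g\big\|_{L^{r_i}(\R)}.
\]
For $g(t)=\check\sigma(t/R)$ we get $N_i\les R^{\rho(r_i)_+-\alpha_i}\log R$, and the asserted inequality follows.

Finally, let $\alpha_1=\rho(r_1)=1$ and $r_1>1$. Take $g(t)=L^{-1}\sum_{l=L+1}^{2L}\check\sigma(2^{-l}t)$. Then $g(0)=\check\sigma(0)>0$ and $|g'(t)|\les L^{-1}\min\{\bra t^{-1},4^L\bra t^{-2}\}$. Thus $N_1\les L^{1/r_1-1}\to0$, which rules out $\kappa=0$.
\end{proof}

\begin{thm}\label{thm:general}
Let $d\ge2$, $\kappa\in[0,1]$, $r_1,r_2\in[1,2]$, $q\in[2,\infty]$, and assume \textup{(A1), (A2)}. Put $\ov\alpha:=(1-\kappa)\alpha_1+\kappa\alpha_2$ and $\ov s:=(1-\kappa)s_1+\kappa s_2$. Then \eqref{eq:GNgen} holds if
\begin{equation}\label{eq:cond}
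 \frac{2\ov\alpha}{k+2}\le\frac1{\ov r}-\frac1q\le\frac{\ov s}d,\qquad\frac1{\ov r}\ge\frac{k+2\ov\alpha}{2(k+1)}.
\end{equation}
In each of the three conditions, equality is allowed provided that $0<\kappa<1$ and that the equality does not hold identically in $\kappa$. Conversely, \eqref{eq:cond} is necessary if $k=d-1$ and $|P_i(\xi)|\les|\xi|^{s_i}$ for large $|\xi|$.
\end{thm}
\begin{proof}
The hypotheses say that $\cK,\cH,\cR$ are admissible, so Propositions~\ref{prop:large} and~\ref{prop:crit} apply. For the converse, Proposition~\ref{prop:nec} gives $\cK(\kappa)\ge0$ and, since $\rho(r_i)>0$, also $\cR(\kappa)\ge0$. Next, take $\hat u=\phi(\cdot/R)$ with $\phi$ smooth and supported in an annulus. Then $\|u\|_q\sim R^{d/q'}$ and $N_i\les R^{s_i+d/r_i'}$. Letting $R\to\infty$ gives $\cH(\kappa)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:BR}]
The symbols $P_1=|\xi|^s-1$ and $P_2=1$ satisfy (A1), (A2) with $(\alpha_1,\alpha_2,s_1,s_2,k)=(1,0,s,0,d-1)$. Near the origin this follows from Wiener's lemma, since $|\xi|^s$ is locally the Fourier transform of an integrable function. Condition (i) means $\cK(\kappa)\ge0$ and $\cH(\kappa)\ge0$. Condition (ii) means $\cR(\kappa)\ge0$, strictly if $\kappa=0$.

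If $r_1=r_2\ge p_0$, then (ii) fails, and \eqref{eq:GN} fails by Proposition~\ref{prop:nec}(b). So let $r_1,r_2<p_0$, which means $\rho(r_i)>0$. Note that for $q=r_2$, both \eqref{eq:GN} and (i) are equivalent to their versions with $\kappa=0$.

\medskip
\textbf{Step 1: Necessity.} Conditions (i) and (ii) follow from Proposition~\ref{prop:nec} and the annulus example above. If (iii) is violated, then \eqref{eq:GN} and scaling give $\|u\|_q\les\||D|^su\|_{r_1}$ with $r_1=1$ or $q=\infty$. This is well known to be false. One may take $\hat u=(\phi(\xi/R)-\phi(\xi))|\xi|^{-d/q'}$, with $\phi\in C_0^\infty$ equal to $1$ near $0$, and let $R\to\infty$.

\medskip
\textbf{Step 2: Reductions.} Assume (i)--(iii). Then $\ov r<q$. If $\kappa>0$ and $q\ne r_2$, then $\cH(1)\ne0$, so $\cH$ is admissible and Proposition~\ref{prop:large} gives $\|u_2\|_q\les N(\kappa)$. If $\kappa=0$ or $q=r_2$, that proposition and (iii) give $\|u_2\|_q\les N_1$. As $\|u_2\|_{r_2}\les N_2$, the same bound follows.

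It remains to estimate $u_1$. Suppose that
\begin{equation}\label{eq:base}
 \|u_1\|_{q_0}\les N(\kappa_0)
\end{equation}
for some $q_0$ and some $\kappa_0\le\kappa$. Put $\vartheta:=\frac{1-\kappa}{1-\kappa_0}$. From $\|u_1\|_{r_2}\les N_2$ and the inequalities of H\"older and Bernstein we get
\begin{equation}\label{eq:conv}
 \|u_1\|_q\les N(\kappa)\qquad\text{if }\ \frac1q\le\frac\vartheta{q_0}+\frac{1-\vartheta}{r_2}.
\end{equation}
If $\kappa_0<\kappa$ and $q_0>r_2$, it is enough to have the $L^{q_0,\infty}$-norm in \eqref{eq:base}. Call $(\kappa_0,q_0)$ \emph{critical} if $\frac1{r(\kappa_0)}-\frac1{q_0}=\frac{2(1-\kappa_0)}{d+1}$. For a critical pair, the condition in \eqref{eq:conv} is the first inequality in (i).

\medskip
\textbf{Step 3: The case $\rho(r_1)>1$.} Here $\cR(0)>0$. Proposition~\ref{prop:crit} gives \eqref{eq:base} with $\kappa_0=0$ and $\frac1{q_0}=\min\{\frac12,\frac1{r_1}-\frac2{d+1}\}>0$. If $r_1\ge\frac{2(d+1)}{d+5}$, this pair is critical. Otherwise $q_0=2$, and the condition in \eqref{eq:conv} is the second alternative in \eqref{eq:star}.

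\medskip
For the remaining cases take $\eta$ from Lemma~\ref{lem:eta} with $\Gamma=\{0,1\}$. Put $f_1:=(|D|^2-1)u_1$, $f_2:=u_1$ and $\sigma_i(\lambda):=\eta(\lambda)\lambda^{-\alpha_i}$. Then $\|f_i\|_{r_i}\les N_i$, the $\sigma_i$ are cancelling, and
\[
 u_1=\sum_{j\ge j_0}w_j,\qquad w_j:=B_j^\eta u_1=2^{j\alpha_i}B_j^{\sigma_i}f_i\quad(i=1,2).
\]
We use $g^{**}(t):=\sup_{|E|=t}t^{-1}\int_E|g|$. It is subadditive in $g$, it dominates the decreasing rearrangement of $g$, and $g^{**}(t)\le t^{-1/p}\|g\|_p$.

\medskip
\textbf{Step 4: The case $\rho(r_1)=1$.} Now $r_1'=p_0$, and $\kappa>0$ by (ii). For $p_0<q_1<r_1^*$, Proposition~\ref{prop:sphere} and H\"older's inequality give
\[
 \|w_j\|_{q_1}\les2^{je}N_1,\qquad\|w_j\|_{r_2^*}\les2^{-j\rho(r_2)}N_2,
\]
where $e:=1-\beta(r_1)+\beta(q_1)>0$. Applying Lemma~\ref{lem:sum} to $\sum_jw_j^{**}(t)$, we obtain $\|u_1\|_{q_0,\infty}\les N(\kappa_0)$ for
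\[
 (1-\kappa_0)e=\kappa_0\rho(r_2),\qquad\frac1{q_0}=\frac{1-\kappa_0}{q_1}+\frac{\kappa_0}{r_2^*}.
\]
Since $\rho(r_2)=\beta(r_2)-\beta(r_2^*)$, this pair is critical. Moreover $q_0>p_0>r_2$. As $q_1\to r_1^*$ we have $e\to0$, so we can arrange $\kappa_0<\kappa$. Step 2 applies.

\medskip
\textbf{Step 5: The case $\rho(r_1)<1$.} Now $\cR(0)<0<\cR(1)$. Let $\kappa_0$ be the zero of $\cR$, and let $q_0:=r(\kappa_0)^*$. This pair is critical, and $\kappa_0\le\kappa$ by (ii). If $r_1,r_2\le2$, then $q_0>r_2$. So for $q=q_0$ both $\cK$ and $\cR$ change sign at $\kappa_0$, and Proposition~\ref{prop:crit} gives \eqref{eq:base}. This completes the proof of Theorem~\ref{thm:main}.

Finally, assume (BR) and $\max\{r_1,r_2\}>2$, so that $q_0<\infty$. If $r_i>1$, choose $1<p_-<r_i<p_+<p_0$ and put
\[
 A_i(V):=N_i^{-1}\inf_{f_i=g_-+g_+}\sum_\pm V^{\frac1{r_i}-\frac1{p_\pm}}\|g_\pm\|_{p_\pm}\qquad(V>0).
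\]
This is a rescaled $K$-functional. By real interpolation, $\|A_i\|_{L^b(dV/V)}\sim\|f_i\|_{r_i,b}/N_i\les1$ for $b\ge r_i$. If $r_i=1$, put $A_i:=1$.

Let $c:=\frac{d-1}{d+1}$ and $V:=2^{jd}t^{-c}$. Then
\[
 2^{-j\rho(p)}t^{-1/p^*}=2^{-j\rho(r_i)}t^{-1/r_i^*}V^{\frac1{r_i}-\frac1p}.
\]
So Proposition~\ref{prop:sphere} gives the following for $\theta=0,1$, and hence for all $\theta\in[0,1]$:
\[
 w_j^{**}(t)\les2^{-j\cR(\theta)}t^{-1/r(\theta)^*}N(\theta)\,A_1(V)^{1-\theta}A_2(V)^\theta .
\]
Let $A$ be the maximum of $A_1^{1-\theta}A_2^\theta$ over $\theta=\kappa_0\pm\eps$. Each $A_i$ is bounded in $L^{r_i^*}(dV/V)$, and if $r_i>2$ it is bounded in $L^b(dV/V)$ for all $b$ near $r_i^*$. By H\"older's inequality, $\|A\|_{L^{q_0}(dV/V)}\les1$ for small $\eps>0$. With $z:=\frac1{r_2}-\frac1{r_1}$, the two choices of $\theta$ give
\[
 t^{1/q_0}w_j^{**}(t)\les N(\kappa_0)\,m_jA(V),\qquad m_j:=\min_\pm\big(2^jV^zN_1/N_2\big)^{\pm\eps}.
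\]
For fixed $V$ we have $\sum_jm_j\les1$. The same holds for fixed $t$, because $1+dz=\cR(1)-\cR(0)>0$. Using H\"older's inequality in $j$, and then substituting $V$ for $t$ in each term, we conclude that
\begin{align*}
 \|u_1\|_{q_0}^{q_0}&\le\int_0^\infty\Big(\sum_jt^{1/q_0}w_j^{**}(t)\Big)^{q_0}\frac{dt}t\\
 &\les N(\kappa_0)^{q_0}\int_0^\infty\sum_jm_j\,A(V)^{q_0}\,\frac{dV}V\les N(\kappa_0)^{q_0}.
\end{align*}
This is \eqref{eq:base}, and Theorem~\ref{thm:BR} is proved.
\end{proof}

\section{Unbounded characteristic sets, proof of Theorem~\ref{thm:Talbot}}

We now write points of $\R^d$ as $(x,t)\in\R^{d-1}\times\R$ and let $\Delta$ act on $x$. The Schr\"odinger operator arises as a scaling limit of $|D|^s-1$.

\begin{lem}\label{lem:limit}
If \eqref{eq:GN} holds and $\frac1{\ov r}-\frac1q=\frac{2(1-\kappa)}{d+1}$, then
\begin{equation}\label{eq:Schr}
 \|v\|_q\les\|(i\partial_t-\Delta)v\|_{r_1}^{1-\kappa}\|v\|_{r_2}^\kappa\qquad(v\in\mathcal S(\R^d)).
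\end{equation}
\end{lem}
\begin{proof}
For $\hat v\in C_0^\infty$ define $\hat u(\xi):=\hat v(\zeta)$ through \eqref{eq:scale}. As $\delta\to0$, the symbol $\delta^{-2}(|\xi|^s-1)$ tends to $\frac s2F_0(\zeta)$ locally in $C^\infty$. The powers of $\delta$ in \eqref{eq:GN} cancel, so we obtain \eqref{eq:Schr} with $F_0(D)$ in place of $i\partial_t-\Delta$. A linear change of $t$ and density finish the proof.
\end{proof}

Mandel \cite[Section~7]{Man} proved the following inequalities for $r=2$. He conjectured them for $r\le2$ under the stronger condition that has $\min\{\frac1r,\frac1{q'}\}$ in place of $\frac1r$ in the lower bounds.

\begin{thm}\label{thm:wave}
Let $d\ge2$, $0<\kappa<1$ and $1<r\le2\le q<\infty$. The inequality $\|u\|_q\les\|Lu\|_r^{1-\kappa}\|u\|_r^\kappa$ holds on $\mathcal S(\R^d)$
\begin{itemize}
\item[(a)] for $L=\partial_{tt}-\Delta$ if and only if $\frac1r-\frac1q=\frac{2(1-\kappa)}d$ and $\frac1r\ge\frac{d-2\kappa}{2(d-1)}$,
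\item[(b)] for $L=i\partial_t-\Delta$ if and only if $\frac1r-\frac1q=\frac{2(1-\kappa)}{d+1}$ and $\frac1r\ge\frac{d+1-2\kappa}{2d}$.
\end{itemize}
\end{thm}
\begin{proof}
Scaling forces the two equalities. The lower bounds follow from Proposition~\ref{prop:nec}(b), with $k=d-1$ for the paraboloid and $k=d-2$ for the cone. For $\psi=|\xi'|$, the required bound $\|\Phi_t\|_1\les\bra t^{(d-2)/2}$ comes from the usual splitting into $O(\bra t^{(d-2)/2})$ sectors of aperture $\bra t^{-1/2}$, each of which contributes $O(1)$ \cite[Chapter~IX, \S4]{Stein}.

Sufficiency in (b) follows from Theorem~\ref{thm:main} with $s=2$ and Lemma~\ref{lem:limit}. For (a), first let $\hat u$ be supported in $\frac12\le|\xi|\le2$ and use a partition of unity. The pieces away from the cone have $L^q$-norm $O(\min\{\|Lu\|_r,\|u\|_r\})$. To the others we apply Proposition~\ref{prop:crit} with $k=d-2$ and $(\alpha_1,\alpha_2)=(1,0)$. The functions $\cK,\cR$ are nonnegative at $\kappa$ and have slope $1$, so they are admissible.

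By scaling, the inequality then holds uniformly for the homogeneous Littlewood-Paley pieces $\dot\Delta_ju$ of any $u\in\mathcal S(\R^d)$. Since $1<r\le2\le q<\infty$, the Littlewood-Paley and H\"older inequalities give
\begin{align*}
 \|u\|_q^2\les\sum_j\|\dot\Delta_ju\|_q^2&\les\Big(\sum_j\|\dot\Delta_jLu\|_r^2\Big)^{1-\kappa}\Big(\sum_j\|\dot\Delta_ju\|_r^2\Big)^\kappa\\
 &\les\|Lu\|_r^{2(1-\kappa)}\|u\|_r^{2\kappa}.\qedhere
\end{align*}
\end{proof}

Our counterexample rests on the Talbot effect. A solution that starts from a truncated Dirac comb refocuses at time $2\pi$, but is spread out at most times in between.

\begin{proof}[Proof of Theorem~\ref{thm:Talbot}]
Since $d\ge4$,
\begin{equation}\label{eq:bad}
 \frac1q=(1-\kappa)\frac{d-1}{d+1}+\frac\kappa{r_2}>\frac{1-\kappa}2+\frac\kappa{r_2}\ge\frac12 .
\end{equation}
By Lemma~\ref{lem:limit} it suffices to disprove \eqref{eq:Schr}. Fix a real $0\ne\varphi\in C_0^\infty((-\frac12,\frac12))$. For large $n$, $y\in\R$ and $0\le t\le2\pi$ let
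\[
 w(y,t):=\int_\R e^{i(y\xi+t\xi^2)}\sum_{m\in\Z}\varphi(m/n)\,\varphi(n(\xi-m))\,d\xi .
\]
Plancherel's theorem gives $\|w(\cdot,t)\|_2\sim1$ and $\|yw(\cdot,t)\|_2\les n$. Hence, for $I=[-Cn,Cn]$ with $C$ large,
\begin{equation}\label{eq:w1}
 \|w(\cdot,t)\|_{L^2(I)}\gtrsim1,\qquad\|w(\cdot,t)\|_{r_2}\les n^{\frac1{r_2}-\frac12}.
\end{equation}

Let $\Theta(y,t):=\sum_m\varphi(m/n)e^{i(my+m^2t)}$. The substitution $\xi=m+\zeta/n$ gives
\[
 w(y,t)=\frac1n\int\varphi(\zeta)e^{i(y\zeta/n+t\zeta^2/n^2)}\,\Theta(y+2t\zeta/n,t)\,d\zeta .
\]
The sum and the sum of squares of two integers determine them up to order. As in \cite{Zyg}, this implies $\int_0^{2\pi}\!\int_0^{2\pi}|\Theta|^4\les n^2$. So $\|\Theta(\cdot,t)\|_{L^4(0,2\pi)}\les n^{1/2}$ for all $t$ in a set $E\subset[0,2\pi]$ with $|E|\ge\pi$. For these $t$, periodicity and Minkowski's inequality yield $\|w(\cdot,t)\|_{L^4(I)}\les n^{-1/4}$. Since $q<2<4$, H\"older's inequality and \eqref{eq:w1} give
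\begin{equation}\label{eq:w2}
 \|w(\cdot,t)\|_q\gtrsim n^{\frac1q-\frac12}\qquad(t\in E).
\end{equation}

For $t\in\{0,2\pi\}$ we have $e^{im^2t}=1$. Thus $w(y,t)=n^{-1}\sum_me^{imy}b_y(m/n)$, where
\[
 b_y(\lambda):=\varphi(\lambda)\int\varphi(\zeta)e^{i\zeta(y/n+2t\lambda)+it\zeta^2/n^2}\,d\zeta,\qquad\|b_y\|_{C^2}\les\bra{y/n}^{-2}.
\]
Poisson summation gives $|w(y,t)|\les\bra{y/n}^{-2}\sum_{l\in\Z}\bra{n(y-2\pi l)}^{-2}$, and therefore
\begin{equation}\label{eq:w3}
 \|w(\cdot,0)\|_1+\|w(\cdot,2\pi)\|_1\les1 .
\end{equation}

The function $Z(x,t):=\prod_{l=1}^{d-1}w(x_l,t)$ solves $(i\partial_t-\Delta)Z=0$. Let $v:=g(t)Z$, where $g\in C_0^\infty((0,2\pi))$ satisfies $0\le g\le1$, $g=1$ on $[\eps,2\pi-\eps]$ and $\|g'\|_1=2$. Then $(i\partial_t-\Delta)v=ig'Z$. If $\eps$ is small depending on $n$, then \eqref{eq:w3} and continuity in $t$ give $\|(i\partial_t-\Delta)v\|_1\les1$. By \eqref{eq:w1} and \eqref{eq:w2}, inequality \eqref{eq:Schr} would imply
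\[
 n^{(d-1)(\frac1q-\frac12)}\les n^{(d-1)\kappa(\frac1{r_2}-\frac12)}
\]
for all large $n$. This contradicts \eqref{eq:bad}.
\end{proof}

\end{document}
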